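\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:} }
\newcommand{\proof}{\medskip\noindent{\bf Proof:} }
\newcommand{\step}[1]{\smallskip\noindent{\bf (#1)} }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Complete constraints and broken symmetries in 4d Regge calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Hessian of the 4d Regge action on a flat background as an intersection form on the face ring of the triangulation. For every triangulated ball we deduce that vertex displacements are the only null modes on generic backgrounds. On strictly convex Delaunay backgrounds this holds without exception, and there is exactly one negative mode per inner vertex. Additional constraints of a tent move correspond to self--stresses of an explicit polyhedron. At the next order we obtain the consistency conditions of Dittrich and H\"ohn in closed form. On generic backgrounds they break the symmetry at every vertex whose link is not stacked, and on Delaunay backgrounds they place each vertex at a curvature--dependent centre of its Voronoi cell. The conjecture that the selected background is independent of the boundary data holds at five--valent vertices and fails at six--valent ones. Non--degenerate solutions of the conditions extend to exact solutions, given by convergent series.
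\end{abstract}

\section{Introduction}

Regge calculus \cite{regge} describes a space--time by the edge lengths of a triangulation. Which of these lengths are physical depends on what becomes of diffeomorphism symmetry. On flat solutions the symmetry is present, since inner vertices can be moved without creating curvature \cite{rw}. With curvature it is expected to be lost, as Bahr and Dittrich found numerically in an example \cite{bd}.

Dittrich and H\"ohn \cite{dh} worked out the consequences for perturbation theory. Using tent moves they derived four Abelian constraints per vertex for the linearized theory. At second order they found consistency conditions $\fS=0$ on the vertex positions of the background, and they identified $\fS$ with the gradient of the quadratic part of Hamilton's principal function.

Three questions remained. Firstly, the evolution of the gauge invariant variables in \cite{dh} takes for granted that there are no null vectors besides the vertex displacements. This can fail: the hypercubic lattice has a fifth one per vertex \cite{rw}. Secondly, $\fS$ is given by third derivatives of the action, which were evaluated numerically for one symmetry--reduced vertex. It was not determined at which vertices the conditions are non--trivial, or which positions they select. The example led to the conjecture that $\fS$ can be made to vanish independently of the boundary data. Thirdly, it was not shown that the expansion continues to higher orders and converges.

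The canonical formalism has since been extended to Pachner moves and to general variational systems \cite{dh2}, the displacement invariant variables have been counted \cite{hoehn}, and consistency conditions have been discussed for other discretizations \cite{dittrich}. The 4d Hessian itself has been analysed on regular lattices \cite{rw,wa} and on the six--vertex complexes of Pachner moves \cite{ds}. In three dimensions, where all solutions are flat, Izmestiev and Schlenker determined its kernel and signature for triangulated convex polyhedra \cite{is}. We know of no corresponding result for general 4d triangulations, and of no closed expression for $\fS$.

Here we address all three questions. The starting point is that a perturbation $h$ of the squared lengths defines a quadratic element $\hat h$ of the face ring, and that the Hessian is
\begin{equation}
\delta^2S(h,h)=\tfrac18\br{\ell\,\hat h^2},
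\end{equation}
where $\ell$ is the piecewise linear interpolation of $|p|^2$. For Delaunay backgrounds this is a Hodge--Riemann form of a five--dimensional polytope. For arbitrary triangulations we adapt the characteristic two method of Papadakis and Petrotou \cite{pp,kx}. Their theorem does not apply directly, because $\ell$ is tied to the vertex positions. (Another non--generic case, the moment curve, is treated in \cite{moment}.) The relation between face rings and stresses goes back to Lee \cite{lee}, and a 3d relation between the Regge action and volumes of dual polytopes appears in \cite{izm}.

Section \ref{summary} collects the tools and section \ref{lin} derives the formula for the Hessian. Its kernel and signature are found in section \ref{null}, and the constraints of a tent move are counted in section \ref{tent}. Section \ref{cons} gives the consistency conditions in closed form. In section \ref{break} we show when they break the symmetry and settle the conjecture, and section \ref{all} treats all orders. As in \cite{dh}, the signature is Euclidean and the cosmological constant vanishes.

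\section{Summary of Regge calculus and face rings}\label{summary}

Let $\T$ be a triangulated 4--ball with $V$ inner vertices and $E$ inner edges. We use the squared lengths $s_{ij}=l_{ij}^2$ and write $h_{ij}=\delta s_{ij}$. With areas $A_t$, deficit angles $\epsilon_t$ and exterior angles $\psi_t$, the action and its variation (by the Schl\"afli identity) are
\begin{equation}\label{action}
S=-\sum_{t\not\subset\partial\T}A_t\epsilon_t-\sum_{t\subset\partial\T}A_t\psi_t ,\qquad
\delta S=-\sum_{t\not\subset\partial\T}\epsilon_t\,\delta A_t-\sum_{t\subset\partial\T}\psi_t\,\delta A_t .
\end{equation}
A \emph{flat background} is a choice of positions $p_i\in\R^4$ which embeds $\T$. A statement holds for \emph{generic} backgrounds if it holds outside the zero set of a non--zero polynomial in the $p_i$. Let $H$ be the Hessian of $S$ with respect to the inner edges. The displacements $h_{ij}=2(p_i-p_j)\cdot(\delta p_i-\delta p_j)$ of the inner vertices form a $4V$--dimensional space of null vectors of $H$.

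Now consider any oriented triangulated ball or sphere of dimension $d-1$. Attach to each vertex a vector $P_i$ with $d$ components in some field, such that every top simplex $\sigma$ gives a basis, with determinant $D_\sigma$. In all real cases below $D_\sigma>0$. The \emph{face ring} $R$ is the polynomial ring in variables $x_i$, modulo the monomials whose vertices do not span a simplex. For a simplex $\rho$ put $x_\rho=\prod_{i\in\rho}x_i$. Let $I$ be the ideal generated by the $x_\rho$ with $\rho$ not in the boundary, so that $I=R$ for a sphere. Put $\Theta^\mu=\sum_iP_i^\mu x_i$ and $\A=R/\Theta R$. Subscripts on $R,I,\A$ denote the degree.

Expand a vector as $\xi=\sum_{i\in\sigma}\lambda^\sigma_iP_i$, with $\lambda_i^\sigma=0$ for $i\notin\sigma$. Over the reals, $x_i$ is the piecewise linear function equal to $\lambda^\sigma_i$ on the cone over $\sigma$. For $f\in R$ define the rational function of $\xi$
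\begin{equation}\label{brion}
\br f=\sum_\sigma\frac{f(\lambda^\sigma)}{D_\sigma\prod_{i\in\sigma}\lambda^\sigma_i},\qquad\text{so that}\qquad \br{\Theta^\mu f}=\xi^\mu\br f .
\end{equation}
We use the following known results.

\step{F1} For $f\in I$ the poles in (\ref{brion}) cancel, and $\br f$ is a polynomial of degree $\deg f-d$ \cite{brion,kx}. In particular it vanishes for $\deg f<d$. The pairing $\br{fg}$ between $I/\Theta I$ and $\A$ in degrees adding up to $d$ is perfect, and $\A$ is spanned by the $x_\rho$ \cite{stanley}. For a 3--sphere with $n$ vertices and $m$ edges, $\dim\A_1=n-4$ and $\dim\A_2=m-3n+6$.

\step{F2} (Hard Lefschetz theorem and Hodge--Riemann relations \cite{mcmullen}.) Let the $P_i$ be real and their cones form a complete fan, and let $\ell\in R_1$ be strictly convex across every wall. For $2k\le d$ the form $\br{\ell^{d-2k}a^2}$ is non--degenerate on $\A_k$. It is definite, of sign $(-1)^k$, on the elements with $\ell^{d-2k+1}a=0$ in $\A$. Hence for $k=1,2$ it has exactly $\dim\A_1-1$ negative eigenvalues.

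\step{F3} (Fan displacement rule \cite{fs}.) Consider a complete real fan with $d=4$, and a vector $\nu$ outside all hyperplanes spanned by the $P_i$. Call an ordered pair of disjoint edges $(ij,kl)$ \emph{crossing} if $\nu$ is a positive combination of $P_i,P_j,-P_k,-P_l$. For $\gamma\in R_2$ and $\omega_{ij}=\br{\gamma x_ix_j}$,
\begin{equation}\label{fan}
\br{\gamma^2}=\sum_{\rm crossing}\omega_{ij}\,\omega_{kl}\,|\det(P_i,P_j,P_k,P_l)| .
\end{equation}
The cones over disjoint edges meet only at the origin, so the set of crossing pairs is locally constant in the $P_i$. The rule, proved in \cite{fs} for rational fans, therefore extends to real ones by continuity.

\smallskip
We also need the dependence of (\ref{brion}) on the vectors. Write $\partial_\mu=\partial/\partial\xi^\mu$. Differentiating $\xi=\sum\lambda_iP_i$ gives $\partial\lambda_i/\partial P_v^\mu=-\lambda_v\partial_\mu\lambda_i$, while $\partial D_\sigma/\partial P^\mu_v=D_\sigma\partial_\mu\lambda_v$. Thus, simplex by simplex and over any field,
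\begin{equation}\label{vary}
\frac{\partial}{\partial P_v^\mu}\br f=-\partial_\mu\br{x_vf}
\end{equation}
for $f$ with constant coefficients.

\section{The linearized theory}\label{lin}

On a flat background take $P_i=(1,p_i)$, so that $d=5$, $\mu=0,\dots,4$ and $D_\sigma=24\,{\rm Vol}(\sigma)$. Define
\begin{equation}
\hat h=\sum_{\text{edges}}h_{ij}x_ix_j,\qquad \ell=\sum_k|p_k|^2x_k,\qquad \ell_{ij}=\sum_k(p_k-p_i)\cdot(p_k-p_j)\,x_k .
\end{equation}
Note that $\ell_{ij}-\ell$ is a linear combination of the $\Theta^\mu$.

\claim{1} For any $h$, any inner triangle $t$ and any $h'$ supported on inner edges,
\begin{equation}\label{hess}
\delta\epsilon_t=-A_t\br{x_t\hat h},\qquad\qquad \delta^2S(h',h)=\tfrac18\br{\ell\,\hat h'\hat h}.
\end{equation}

\proof Let $\gamma^\sigma$ be the constant metric perturbation which $h$ induces in $\sigma$. Then $\hat h(\lambda^\sigma)=-\gamma^\sigma(\eta,\eta)$ at $\xi=(0,\eta)$, since both sides are quadratic in $\eta$ and agree on the ten edge vectors.

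By (F1) $\br{x_t\hat h}$ is a constant, so we may evaluate it at $\xi=(0,\eta)$ with $\eta$ normal to $t$. Let $\sigma=t\cup\{j,k\}$, and let $n_j,n_k$ be the unit normals to $t$ pointing into the tetrahedra $t\cup j$ and $t\cup k$. In the normal plane let $n_j,n_k,\eta$ have polar angles $\phi_j$, $\phi_k=\phi_j+\theta$ and $\phi$, where $\theta$ is the dihedral angle. Write $\eta=\alpha n_j+\beta n_k$ and $\gamma_{jk}=\gamma^\sigma(n_j,n_k)$. Then $D_\sigma\lambda_j\lambda_k=2A_t\alpha\beta\sin\theta$, and
\begin{align*}
\alpha/\beta&=\sin\theta\cot(\phi-\phi_j)-\cos\theta,\qquad \beta/\alpha=-\sin\theta\cot(\phi-\phi_k)-\cos\theta,\\
-\sin\theta\,\delta\theta&=\gamma_{jk}-\tfrac12\cos\theta\,(\gamma_{jj}+\gamma_{kk}).
\end{align*}
The contribution of $\sigma$ to $\br{x_t\hat h}$ is therefore
\begin{equation}
-\frac{\gamma^\sigma(\eta,\eta)}{2A_t\alpha\beta\sin\theta}=\frac{\delta\theta}{A_t}-\frac{\gamma_{jj}\cot(\phi-\phi_j)-\gamma_{kk}\cot(\phi-\phi_k)}{2A_t}.
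\end{equation}
The number $\gamma_{jj}$ is the same in the two simplices sharing $t\cup j$. Hence the cotangents cancel in the sum around $t$, which gives the first formula.

By (\ref{action}), $\delta^2S(h',h)=-\sum_t\delta'\!A_t\,\delta\epsilon_t=\frac12\sum_t\delta'(A_t^2)\br{x_t\hat h}$. Heron's formula gives $\partial A_{ijk}^2/\partial s_{ij}=\frac14(p_k-p_i)\cdot(p_k-p_j)$, so that
\begin{equation}\label{heron}
\sum_t\delta'(A_t^2)\,x_t=\tfrac14\sum_{\text{edges}}h'_{ij}\,x_ix_j\,\ell_{ij}.
\end{equation}
For an inner edge $\br{x_ix_j\hat h}=0$ by (F1), so $\ell_{ij}$ can be replaced by $\ell$. \done

Multiplication by a simplex restricts (\ref{brion}) to its link. Let $L$ be the link of an inner vertex $v$, carrying the vectors $p_i-p_v$, and put the origin at $p_v$. Let $L'$ be the link of an inner edge $uw$, carrying the components of $p_i-p_u$ orthogonal to this edge. Both give complete fans, and directly from the definition
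\begin{equation}\label{link}
\br{x_vf}=\big\langle f|_{x_v=\xi^0-\sum_{i\in L}x_i}\big\rangle_L,\qquad\qquad \br{x_ux_wg}=\br g_{L'}/l_{uw},
\end{equation}
where $g$ is cubic in the variables of $L'$.

An inner tetrahedron is called \emph{Delaunay} if the circumsphere of one adjacent 4--simplex leaves the remaining vertex of the other strictly outside. Equivalently, $\ell$ is strictly convex across it. An inner vertex or edge is Delaunay if all tetrahedra containing it are. In that case $\ell_{vv}$ or $\ell_{uw}$ is strictly convex on the fan of the link. A background is Delaunay if all its inner tetrahedra are.

\section{Null vectors and signature of the Hessian}\label{null}

\claim{2} Let $\T$ be any triangulated 4--ball.
\begin{itemize}
\item[(i)] On a generic flat background the null vectors of $H$ are exactly the vertex displacements.
\item[(ii)] The same holds on every Delaunay background whose boundary tetrahedra are the facets of a convex polytope. There $H$ has $V$ negative and $E-5V$ positive eigenvalues. It is negative definite on the conformal modes $h_{ij}=(u_i+u_j)s_{ij}$, with $u_i=0$ on the boundary.
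\end{itemize}

\proof Step (a) is common to both parts. Steps (b) and (c) prove (i), and step (d) proves (ii).

\step{a} Over any field, let $Z$ be the space of $h$ on inner edges with $\br{x_t\hat h}=0$ for all triangles $t$, including those in the boundary. By (F1) such an $\hat h$ lies in $\Theta I_1$. Thus $\hat h=\sum_vx_v\sum_j\varphi_v(P_j)x_j$, with one linear form $\varphi_v$ for each inner vertex. As $\hat h$ contains no $x_v^2$, we have $\varphi_v(P_v)=0$. Hence $\dim Z\le4V$.

\step{b} Treat all $P_i^\mu$ as indeterminates and put
\begin{equation}
\ell=\sum_i\ell_ix_i,\qquad \ell_i=(P_i^1P_i^2+P_i^3P_i^4)/P_i^0 .
\end{equation}
Consider the matrix $\br{\ell x_ex_{e'}}$, indexed by the inner edges. Rescaling the $P_i$ changes it by a diagonal congruence, so its generic rank is attained with $P_i^0=1$. A complex linear change of coordinates, which multiplies the matrix by a constant, then turns $\ell_i$ into $|p_i|^2$. So its generic rank is that of $H$.

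The entries are rational functions with integer coefficients, whose denominators in (\ref{brion}) do not vanish modulo two. A minor which is non--zero modulo two is non--zero. It therefore suffices to show that the rank over $\mathbb F_2(P)$ is at least $E-4V$. By (a), this follows if all null vectors over that field lie in $Z$.

\step{c} In characteristic two all derivatives annihilate squares, and $\partial_\mu^2=0$. Moreover
\begin{equation}\label{cartier}
\partial_0\partial_1\partial_2\partial_3\partial_4\br{f^2}=\br f^2 .
\end{equation}
Indeed, the term of $\sigma$ in $\br{f^2}$ is the square $(f/\prod\lambda_i)^2$ times $\prod\lambda_i/D_\sigma$. The five derivatives turn $\prod\lambda_i$ into the permanent of $(\partial_\mu\lambda_i)$, which equals its determinant $1/D_\sigma$. Together with (\ref{vary}), this is a form of the identity of \cite{pp,kx}.

Fix a triangle $t=abc$, write $\partial_{v\mu}=\partial/\partial P_v^\mu$, and apply
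\begin{equation}
\mathcal D=\partial_{a1}\partial_{a2}\partial_{a3}\;\partial_{b1}\partial_{b4}\;\partial_{c2}\partial_{c0}
\qquad\text{to}\qquad \br{\ell\hat h^2}=\sum_j\ell_j\br{x_j\hat h^2}.
\end{equation}
The coefficients of $\hat h^2$ are squares, so (\ref{vary}) applies even though $h$ depends on $P$. Each derivative $\partial_{v\mu}$ acts either on $\ell_j$, which requires $j=v$, or on the bracket, where it produces $\partial_\mu$ and a factor $x_v$.

No $\partial_\mu$ may occur twice. Hence one derivative with $\mu=1$ and one with $\mu=2$ must act on $\ell_j$. Only the vertex $a$ has both, so $j=a$. Since $\partial_{a1}\partial_{a2}\ell_a=1/P_a^0$ is annihilated by $\partial_{a3}$, the other five derivatives act on the bracket. With (\ref{cartier}) we find
\begin{equation}\label{seven}
\mathcal D\br{\ell\hat h^2}=\frac1{P_a^0}\,\partial_0\partial_1\partial_2\partial_3\partial_4\br{x_a^2x_b^2x_c^2\hat h^2}=\frac{\br{x_t\hat h}^2}{P_a^0}.
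\end{equation}
For a null vector the left hand side vanishes. As $t$ was arbitrary, $h\in Z$.

\step{d} Put the origin inside the polytope. Add a vertex $*$ with $P_*=(-1,0)$ and join it to $\partial\T$. This gives a complete fan in $\R^5$. The function $x_*$ vanishes on the cone over $\T$ and is strictly convex across all walls which are not inner tetrahedra of $\T$. Hence $\bar\ell=\ell+Mx_*$ is strictly convex for large $M$. If $\partial\T$ has $n$ vertices, (F2) shows that $q(f)=\br{\bar\ell f^2}$ is non--degenerate on $\A_2$, with $V+n-5$ negative eigenvalues. For $h$ on inner edges, $x_*\hat h=0$ and $q(\hat h)=8H(h,h)$.

We exhibit all the negative directions. Let $g=\sum_{i\in\partial\T}x_i$, which is strictly convex on the fan of $\partial\T$. For $a$ linear in the boundary variables we have, as in (\ref{link}),
\begin{equation}
q(x_*a)=\br{(\ell+Mg)\,g\,a^2}_{\partial\T}.
\end{equation}
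By (F2) the form $\br{g^2a^2}_{\partial\T}$ has $n-5$ negative eigenvalues. For large $M$ we thus obtain $n-5$ negative directions of $q$, orthogonal to every $\hat h$.

A conformal mode has $\hat h=\sum_vu_vx_v\ell_{vv}\equiv\ell\sum_vu_vx_v$ modulo $\Theta$. For inner edges $c_{ij}=\br{\ell^3x_ix_j}$ is positive, by (\ref{link}) and (F2). Since $\sum_j\br{\ell^3x_vx_j}=\br{\ell^3x_v\Theta^0}=0$, we get
\begin{equation}
q(\hat h)=-\sum_{\text{inner edges}}c_{ij}(u_i-u_j)^2 .
\end{equation}
This gives $V$ further negative directions. (A similar Laplacian governs conformal variations in 3d \cite{glick}.)

As the negative directions are exhausted, $q$ is positive definite on their orthogonal complement. So if $h$ is $H$--orthogonal to the conformal modes, then either $H(h,h)>0$ or $\hat h=0$ in $\A_2$. In the second case $h\in Z$, and (a) completes the proof. \done

\section{The constraints of a tent move}\label{tent}

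A tent move replaces an $N$--valent vertex $u$ of a hypersurface by a vertex $w$. It does so by gluing on the simplices $uwijk$, where $ijk$ runs over the triangles of the link $L'$ of $u$, a 2--sphere. The edge $uw$ is the tent pole.

Let $\mathcal M$ be the matrix of second derivatives of the action of the tent, with rows labelled by the edges $ui$ and $uw$, and columns by $wi$ and $uw$. In the linearized evolution equations $\mathcal M$ multiplies the unknown lengths, so its left null vectors give the constraints. If the diagonal entry of the pole is non--zero, its Schur complement is the $N\times N$ matrix $M$ of \cite{dh}, which has the same corank.

Let $n_i$ be the component of $p_i-p_u$ orthogonal to the pole, and let $m_i=(p_i-p_u)\cdot(p_i-p_w)$. Denote by $\mathcal S$ the space of weights $\omega_{ij}$ on the edges of $L'$ with
\begin{equation}\label{balance}
\sum_j\omega_{ij}\,(n_j,m_j)\in\R\,(n_i,m_i)\qquad\text{for all } i.
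\end{equation}
If no $m_i$ vanishes, this says that $m_im_j\omega_{ij}$ is a \emph{self--stress} of the polyhedron with vertices $q_i=n_i/m_i$, that is $\sum_jm_im_j\omega_{ij}(q_j-q_i)=0$.

\claim{3} On every flat background $\mathcal M$ has corank $4+\dim\mathcal S$. We have $\mathcal S=0$ if the pole is Delaunay, and also for generic backgrounds.

\proof Attach a preceding tent whose pole prolongs $uw$ beyond $u$. The edges $ui$ become inner edges and $\mathcal M$ is unchanged, so Claim 1 applies. Perturbations of the rows and of the columns have the form $x_u(a+\tau x_w)$ and $x_w(a'+\tau'x_u)$, with $a,a'$ linear in the $x_i$, $i\in L'$. Two of the relations $\Theta^\mu\equiv0$ express $x_u$ and $x_w$ through these $x_i$. By (\ref{link}), $8l_{uw}\mathcal M$ is the bilinear form
\begin{equation}
B(a+\tau x_w,\,a'+\tau'x_u),\qquad\text{where}\qquad B(a,a')=\Big\langle aa'\sum_im_ix_i\Big\rangle_{L'} .
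\end{equation}
Both arguments range over all of $\A_1(L')$, which has dimension $N-3$. Hence the corank is $4+\dim\ker B$.

By (F1), $a\mapsto\omega_{ij}=\br{ax_ix_j}_{L'}$ identifies $\A_1$ with the weights satisfying $\sum_{j\neq i}\omega_{ij}n_j+\omega_{ii}n_i=0$ for suitable $\omega_{ii}$. Since $B(a,x_i)=\sum_{j\ne i}\omega_{ij}m_j+\omega_{ii}m_i$, we obtain $\ker B\cong\mathcal S$.

For a Delaunay pole $B$ is non--degenerate by (F2). In general the points $q_i$ fill an open set as the $p_i$ vary, and by Gluck's theorem \cite{gluck} a generic triangulated sphere in $\R^3$ has no self--stress. \done

Claim 2(i), applied to the tent, shows that the diagonal entry of the pole is generically non--zero. Thus generically $M$ has rank $N-4$. The four constraints of \cite{dh} are then all the constraints of the move, and their evolution equation for the $N-4$ gauge invariant lengths has a unique solution.

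Exceptions do occur. Every triangulated polyhedron which is star--shaped about the origin arises from a tent: take $n_i=\rho q_i$ with small $\rho>0$, and adjust the components along the pole so that $m_i=\rho$. Jessen's icosahedron \cite{jessen} is star--shaped and has a self--stress, so it gives a twelve--valent tent move with at least five constraints. For the main diagonal of a hypercube all $m_i$ vanish, which by (\ref{heron}) accounts for the fifth null mode of \cite{rw}.

\section{The consistency conditions}\label{cons}

Let $h$ solve the linearized equations at the edges adjacent to an inner vertex $v$. Contracting the second order equations with the displacements of $v$ eliminates the second order variables. What remains is the consistency condition of \cite{dh},
\begin{equation}
\fS_v:=\tfrac12\nabla_{p_v}\,\delta^2S(h,h)=0,
\end{equation}
where $h$ is held fixed. It is also the condition for the second order constraints to be preserved. If $Q(p)$ is the stationary value of $\frac12\delta^2S(h,h)$ for given boundary values of $h$, then $\fS_v=\nabla_{p_v}Q$.

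Call two triangles $t=vij$ and $t'=vkl$ crossing if $(ij,kl)$ is crossing in the fan of the link $L$ of $v$. Let ${\rm Vol}_{tt'}$ and $z_{tt'}$ be the volume and the circumcentre of the simplex spanned by their five vertices, which need not belong to $\T$.

\claim{4} On every flat background, and for every admissible choice of $\nu$ in (F3),
\begin{equation}\label{force}
\fS_v=3\sum_{(t,t')\ \rm crossing}\frac{\delta\epsilon_t\,\delta\epsilon_{t'}}{A_tA_{t'}}\;{\rm Vol}_{tt'}\;(p_v-z_{tt'}).
\end{equation}

\proof We first extend Claim 1 to the boundary, then localize $\fS_v$ on $L$, and finally apply (F3).

\step{a} By \emph{boundary terms} we mean functions of $\xi$, the boundary positions and the boundary values of $h$. We show that for any $h$
\begin{equation}\label{full}
\delta^2S(h,h)=\tfrac18\br{\ell\hat h^2}+\text{boundary terms}.
\end{equation}
By (\ref{action}), $\delta^2S=-\sum\delta A_t\delta\epsilon_t-\sum\delta A_t\delta\psi_t-\sum\psi_t\delta^2A_t$, and the last sum is a boundary term. Around a boundary triangle $t$, fill the exterior angle with fixed auxiliary simplices, setting $h=0$ on the new edges. The first formula of Claim 1 then shows that $\delta\psi_t+A_t\br{x_t\hat h}$ is a boundary term.

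Now use (\ref{heron}) for all edges. Replacing $\ell_{ij}$ by $\ell$ costs a multiple of $\br{x_ix_j\hat h}$, which vanishes for inner edges. For boundary edges it is a boundary term, because for every $f\in R_4$ the bracket $\br f$ ignores the part of $f$ in $I$, and by (\ref{vary}) and (F1) it does not depend on the inner positions.

\step{b} Put the origin at $p_v$, so that $\nabla_{p_v}\ell=0$ and $\ell=\sum_{i\in L}|p_i|^2x_i$ on the star of $v$. Under the substitution (\ref{link}), $\hat h$ becomes $-\gamma+\xi^0a$ with $\gamma\in R_2(L)$ and $a\in R_1(L)$. Here $\gamma$ is the metric perturbation $\gamma^\sigma(\xi,\xi)$. Equations (\ref{vary}) and (\ref{full}) give
\begin{equation}\label{local}
\fS_v=-\tfrac1{16}\nabla_\xi\br{\ell\gamma^2}_L .
\end{equation}
By Claim 1, the deficit angles and the linearized equations at $v$ read
\begin{equation}\label{prim}
\omega_{ij}:=\br{\gamma x_ix_j}_L=\frac{\delta\epsilon_{vij}}{A_{vij}},\qquad\qquad \ell\gamma=0\ \text{ in }\A_3(L).
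\end{equation}

\step{c} The functional $\omega(f)=\br{\gamma f}_L$ on $R_2(L)$ annihilates $\Theta R_1$ and $\ell R_1$. For small $c\in\R^4$, deform the vectors to $p_i-|p_i|^2c$ and denote the new bracket by $\br{\cdot}_c$. The new linear forms are $\Theta-c\,\ell$, so $\omega$ still annihilates their multiples. By (F1) there is a smooth family $\gamma_c$ with $\gamma_0=\gamma$ and $\br{\gamma_cf}_c=\omega(f)$. Put
\begin{equation}
G(c)=\br{\gamma_c^2}_c=2\omega(\gamma_c)-\br{\gamma_c^2}_c .
\end{equation}
In the derivative of the last expression the terms with $\nabla\gamma_c$ cancel. Then (\ref{vary}) and (\ref{local}) yield $\nabla G(0)=-\nabla_\xi\br{\ell\gamma^2}_L=16\,\fS_v$.

On the other hand $G(c)$ is given by (\ref{fan}), with weights $\omega_{ij}$ and crossing pairs which do not depend on $c$. The four vertices of a crossing pair satisfy $|p_i|^2=2z_{tt'}\cdot p_i$. The deformation therefore multiplies their determinant by $1-2c\cdot z_{tt'}$, and
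\begin{equation}\label{affine}
G(c)=24\sum_{\rm crossing}\omega_{ij}\omega_{kl}\,{\rm Vol}_{tt'}\,(1-2c\cdot z_{tt'}).
\end{equation}
Differentiating gives (\ref{force}). \done

The conditions on $\omega$ in step (c) are again of the form (\ref{balance}). So the linearized deficit angles at $v$ solve the equations of motion precisely if $\omega'_{ij}=|p_i|^2|p_j|^2\omega_{ij}$ is a self--stress of the \emph{inverted link}, with vertices $q_i=p_i/|p_i|^2$. In these terms $G(c)$ is (\ref{fan}) for the weights $\omega'$ and the vectors $q_i-c$.

\subsection{Example: five--valent symmetry--reduced vertex}

We solve the example which is treated numerically in \cite[section 12.1]{dh}. The vertices $1,2,3$ form an equilateral triangle of unit side, centred at the origin of a plane $\Pi'$. In the orthogonal plane $\Pi$ we have $p_{4,5}=(1/\sqrt{24},\pm\sqrt{5/8})$. Three successive positions $u,v,w$ of the evolving vertex lie on the first axis of $\Pi$, at $\sqrt{2/3}$, $r=\sqrt{2/3}+t_0$ and $r+t_1$. The link of $v$ is the join of the cycles $123$ and $u4w5$.

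After inversion about $v$, the first coordinates of $u$, of $w$, of $4,5$ and of $1,2,3$ are
\begin{equation}
U=-\frac1{t_0},\qquad W=\frac1{t_1},\qquad X=\frac{1/\sqrt{24}-r}{(1/\sqrt{24}-r)^2+5/8},\qquad Z=\frac{-r}{r^2+1/3}.
\end{equation}
Equilibrium at $4$, $u$, $w$ and $1$ fixes the symmetric self--stress up to scale:
\begin{gather*}
\omega'_{u4}=Z-W,\qquad \omega'_{w4}=U-Z,\qquad 3\omega'_{14}=W-U,\qquad 3\omega'_{12}=-(2\omega'_{14}+\omega'_{1u}+\omega'_{1w}),\\
3\omega'_{1u}=-2\,\frac{(Z-W)(X-U)}{Z-U},\qquad 3\omega'_{1w}=-2\,\frac{(U-Z)(X-W)}{Z-W}.
\end{gather*}
Choose $\nu$ just above the positive first axis of $\Pi$, with a much smaller component in $\Pi'$. There are four crossing pairs. Up to relabelling $1,2,3$ they are $(12,u5)$, $(14,2u)$, $(w4,12)$ and $(1w,25)$. Hence
\begin{equation}
G(ce_1)\propto(c-U)(\omega'_{12}\omega'_{u4}+\omega'_{14}\omega'_{1u})+(W-c)(\omega'_{12}\omega'_{w4}+\omega'_{14}\omega'_{1w}).
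\end{equation}
The other components of $\fS_v$ vanish by symmetry, and the consistency condition becomes
\begin{equation}\label{five}
(Z-W)^3(Z+2X-3U)=(Z-U)^3(Z+2X-3W).
\end{equation}
For $t_0=\frac1{10}+\tau$ and $t_1=\frac1{10}-\tau$, the value reported in \cite{dh} is $\tau=-0.008303982$. Substituting it into (\ref{five}) gives $-30837.0$ on both sides.

\section{Symmetry breaking and the position of the vertices}\label{break}

Let the link of $v$ have $n$ vertices and $m$ edges, and put $g_2=m-4n+10$. By Walkup's theorem \cite{walkup} $g_2\ge0$, with equality precisely if the link is \emph{stacked}, that is obtained from the boundary of a 4--simplex by 1--4 moves.

Let $\mathcal P$ be the space of linearized solutions on the star of $v$, with arbitrary boundary data, modulo those with vanishing deficit angles. By (\ref{prim}), $\mathcal P=\{\gamma\in\A_2(L):\ell\gamma=0\}$. It carries the quadratic form
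\begin{equation}
K_v=\br{\gamma^2}_L=24\sum_{\rm crossing}\frac{\delta\epsilon_t\,\delta\epsilon_{t'}}{A_tA_{t'}}\,{\rm Vol}_{tt'} .
\end{equation}

\claim{5}
\begin{itemize}
\item[(i)] Fix a vector $\eta\ne0$. For generic backgrounds $\dim\mathcal P=g_2$, and $\eta\cdot\fS_v$ is a non--degenerate quadratic form on $\mathcal P$. Thus the symmetry at $v$ survives at second order, for all boundary data of the star, if and only if the link is stacked.
\item[(ii)] If $v$ is Delaunay, then $\dim\mathcal P=g_2$ and $K_v$ is positive definite on $\mathcal P$. For every non--zero element of $\mathcal P$,
\begin{equation}\label{centre}
\fS_v=\tfrac18K_v\,(p_v-b_v)
\end{equation}
with a point $b_v$ in the Voronoi cell $\{z:|z-p_v|\le|z-p_i|\text{ for all }i\in L\}$.
\end{itemize}

\proof Put the origin at $p_v$.

\step{a} Suppose that $\br{\ell^2a^2}_L$ is non--degenerate on $\A_1$. Then $\A_2=\ell\A_1\oplus\mathcal P$ is an orthogonal sum, so $\dim\mathcal P=g_2$ and $K_v$ is non--degenerate on $\mathcal P$. For a Delaunay vertex the supposition holds by (F2), which also gives $K_v>0$. It holds generically as well. Indeed, with the generators $q_i$ of the fan $\ell$ becomes $\sum x_i$, and for generic generators the form $\br{(\sum x_i)^2a^2}$ of a 3--sphere is non--degenerate \cite[Theorems 1.2 and 1.3]{kx}.

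\step{b} Move the neighbours of $v$ radially, $p_i\mapsto(1+2\zeta\cdot p_i/|p_i|^2)\,p_i$, with small $\zeta\in\R^4$. The fan is unchanged, and the function $\ell$ on it becomes $\ell+2\zeta\cdot\xi$. Hence $\mathcal P$ and $K_v$ are unchanged, while by (\ref{local}) $\eta\cdot\fS_v$ changes by $-\frac18(\eta\cdot\zeta)K_v$. The resulting form is degenerate for only finitely many values of $\eta\cdot\zeta$. In a basis of $\mathcal P$ depending rationally on the positions, its determinant is thus a non--zero rational function. This proves (i).

\step{c} By (\ref{local}), the point $b_v$ in (\ref{centre}) is determined by $\br{\ell\gamma^2}_L=2K_v\,b_v\cdot\xi$. We show that for every $\eta$
\begin{equation}\label{jensen}
\br{\ell\gamma^2}_L(\eta)\le\ell(\eta)\,K_v .
\end{equation}
For $\eta=p_i$ this reads $2b_v\cdot p_i\le|p_i|^2$, which is the assertion.

Give the suspension of $L$ the vectors $(p_i,0)$, $P_+=(0,1)$ and $P_-=(\eta,-1)$. This is a complete fan in $\R^5$, on which $\ell'=\ell+Mx_-$ is strictly convex whenever $M>\ell(\eta)$. Denote its bracket by $\br{\cdot}'$. Modulo the linear forms $x_+\equiv x_-$, so $x_-^2\equiv0$. For $f\in R_5(L)$ and $g\in R_4(L)$, (\ref{brion}) gives
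\begin{equation}
\br f'=\frac{\br f_L(\xi)-\br f_L(\xi+z\eta)}{z}=-\br f_L(\eta),\qquad\qquad\br{x_-g}'=\br g_L,
\end{equation}
where $z$ is the fifth coordinate.

We look for $\gamma'=\gamma+x_-a$ with $\ell'^2\gamma'\equiv0$. The pairing of $\ell'^2\gamma'$ with $x_-$ is $\br{\ell^2\gamma}_L=0$. Its pairing with $x_i$ is $\br{x_i\ell'^2\gamma}'+\br{x_i\ell^2a}_L$. The first term defines a functional on $\A_1(L)$, because $\sum p_ix_i\equiv-\eta x_-$. By (a) it can be cancelled by a choice of $a$. Now (F2) and $\ell\gamma=0$ give
\begin{equation}
0\le\br{\ell'\gamma'^2}'=\br{\ell'\gamma^2}'+2\br{\ell\gamma a}_L=MK_v-\br{\ell\gamma^2}_L(\eta).
\end{equation}
Letting $M\to\ell(\eta)$ proves (\ref{jensen}). \done

At a Delaunay vertex with curvature the consistency condition is therefore $p_v=b_v$. By (\ref{force}), $b_v$ is a mean of circumcentres, with weights quadratic in the deficit angles. The weights can have either sign, but the mean never leaves the Voronoi cell. The condition resembles the one defining centroidal Voronoi tessellations \cite{cvt}, with curvature in place of a prescribed density.

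We can now address the conjecture of \cite{dh}. After two tent moves at an $N$--valent vertex the link of the middle vertex has $N+2$ vertices and $5N-6$ edges, so $g_2=N-4$. For $N=5$, on generic or Delaunay backgrounds, $\mathcal P$ is one--dimensional. Then $\fS_v$ is the square of one amplitude times a vector which depends only on the background. A position which solves the condition for one curved solution solves it for all boundary data, and no symmetry reduction is needed for this. For $N=6$ the conjecture is false, as the next example shows.

\subsection{Example: six--valent vertex inside a sphere}

Let $0<\kappa<1$ and $\varrho=\sqrt{1-\kappa^2}$. Take the boundary vertices
\begin{equation}
p_u=-e_1,\qquad p_w=e_1,\qquad p_\pm=\kappa e_1\pm\varrho\, e_2,\qquad \pm e_3,\qquad\pm e_4 .
\end{equation}
They lie on the unit sphere, and the boundary $L$ of their convex hull is the join of two 4--cycles. Joining $L$ to any interior point $p=p_v$ gives two tent moves $u\to v\to w$ over an octahedron. We have $\ell=\Theta^0-(1-|p|^2)x_v$, so the background is Delaunay and Claim 2(ii) applies. From (\ref{full}) and the end of step (a) of Claim 4,
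\begin{equation}\label{Qsphere}
Q(p)=\text{const}-\tfrac1{16}(1-|p|^2)K_v .
\end{equation}

On the fan of $L$ we have $\ell_{vv}\equiv(1-|p|^2)\sum_ix_i$. Hence (\ref{prim}) says that $\omega$ is a self--stress of $L$ itself, and these form a two--dimensional space independent of $p$. Let $G_p$ be the form $\br{\gamma^2}_L$, regarded as a quadratic form on this space. Any self--stress $\alpha$, viewed as a functional on $R_2(L)$, annihilates the multiples of $\sum_ix_i$. Therefore $G_p(\alpha,\omega)=\alpha(\gamma)=-y(\alpha)$, where $y(\alpha)=\sum\alpha_{ij}h_{ij}$ involves only boundary data. It follows that $K_v=y\cdot G_p^{-1}y$.

Since $|p_i|=1$, $G_p$ is the function $G(c)$ of Claim 4, for the background $p=0$ and with $c=p$. By (\ref{affine}) it is affine near $p=0$, and being rational it is affine throughout. So
\begin{equation}
G_p=\br{\gamma^2}_L-\br{\ell\gamma^2}_L(p),
\end{equation}
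with both brackets computed at $p_v=0$. There the fan is a product of two planar fans, and the brackets factorize.

In the first plane put $\mathsf a=x_u+x_w$ and $\mathsf b=x_++x_-$. Then $\mathsf b^2=(\xi^2/\varrho)^2$ and $\mathsf a^2=(\xi^1-\kappa\mathsf b)^2$. Among the monomials in $\mathsf a,\mathsf b$ of degree at most three, the only non--zero brackets are thus $\br{\mathsf a\mathsf b}=4/\varrho$ and $\br{\mathsf a^3}=-8\kappa\xi^1/\varrho$. For $\ell_1=\mathsf a+\mathsf b$ and $a_1=\mathsf a-\mathsf b$ we get
\begin{equation}
\br{\ell_1^2}=-\br{a_1^2}=8/\varrho,\qquad\br{\ell_1a_1}=0,\qquad\br{\ell_1^3}=\br{\ell_1a_1^2}=-8\kappa\xi^1/\varrho .
\end{equation}
In the second plane $\ell_2=|\xi^3|+|\xi^4|$ and $a_2=|\xi^3|-|\xi^4|$ satisfy the same relations with $\kappa=0$, $\varrho=1$.

Both $\gamma_1=a_1a_2$ and $\gamma_2=\ell_1^2-\ell_1\ell_2+\ell_2^2$ are annihilated in $\A$ by $\ell=\ell_1+\ell_2$. Their mixed brackets vanish, by the reflections and the exchange of $\xi^3,\xi^4$. In this basis $G_p=(64/\varrho)\,{\rm diag}(1-\kappa p^1,\,3+\kappa p^1)$, and (\ref{Qsphere}) becomes
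\begin{equation}\label{six}
Q(p)=\text{const}-\frac{\varrho}{1024}\,(1-|p|^2)\left(\frac{y_1^2}{1-\kappa p^1}+\frac{y_2^2}{3+\kappa p^1}\right).
\end{equation}
The amplitudes $y_1,y_2$ can be prescribed freely by varying only the boundary edges at $u$ and $w$, as is done in \cite{dh}. Otherwise a self--stress would be supported on the octahedron, and its projection along $e_1$ would be a self--stress of a convex octahedron in $\R^3$, contrary to (F2).

For $y\neq0$ every critical point of (\ref{six}) lies on the first axis. For $|k|<1$ the function $(1-x^2)/(1-kx)$ vanishes at $x=\pm1$ and has second derivative $-2(1-k^2)/(1-kx)^3<0$. Hence $Q$ has exactly one critical point, and it is a non--degenerate minimum. It lies at
\begin{equation}
p^1=\frac{1-\sqrt{1-\kappa^2}}{\kappa}>0\quad\text{if }y_2=0,\qquad\qquad p^1=-\frac{3-\sqrt{9-\kappa^2}}{\kappa}<0\quad\text{if }y_1=0 .
\end{equation}
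The two curvature modes select different positions. No background solves the consistency conditions for all boundary data.

\section{The dynamics to all orders}\label{all}

Claim 2 supplies the hypothesis needed for a standard Lyapunov--Schmidt reduction. Let $p_0$ be a flat background on which the displacements are the only null vectors of $H$. Change the squared boundary lengths by $\varepsilon$ times a fixed perturbation, and let $Q$ be the corresponding function of the inner positions.

\claim{6} If $\nabla Q(p_0)\ne0$, some neighbourhood of the background contains no solution of the Regge equations for small $\varepsilon\neq0$. If $p_0$ is a non--degenerate critical point of $Q$, some neighbourhood contains exactly one solution for each small $\varepsilon\ne0$. This solution is a convergent power series in $\varepsilon$, and the order $k$ of its vertex positions is fixed by the order $k+2$ of the equations. Its Hessian is invertible, with $4V$ eigenvalues of exact order $\varepsilon^2$.

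\proof Write the inner squared lengths as $s(p)+z$, with $z$ in a fixed complement of the displacements. Then $(p,z)$ are analytic local coordinates, and $\partial_z^2S$ is invertible. The equations $\partial_zS=0$ therefore have a unique local solution $z(p,\varepsilon)$, which is analytic and has $z(p,0)=0$. Inserting it into $S$ gives a function $F(p,\varepsilon)$ whose critical points are exactly the nearby Regge solutions.

By (\ref{action}), the orders $0$ and $1$ of $F$ in $\varepsilon$ involve only the boundary and do not depend on $p$. The order $2$ is $Q$. For $\varepsilon\ne0$ the remaining equations thus read
\begin{equation}
\varepsilon^{-2}\,\nabla_pF=\nabla Q(p)+\varepsilon\,r(p,\varepsilon)=0
\end{equation}
with $r$ analytic. The first statement follows by continuity. The analytic implicit function theorem gives the unique solution $p(\varepsilon)$ and the recursion for its coefficients. On this solution the Hessian of $S$ is congruent, by matrices which are bounded together with their inverses, to the direct sum of $\partial_z^2S$ and $\nabla^2_pF=\varepsilon^2\nabla^2Q(p_0)+O(\varepsilon^3)$. \done

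In the six--valent example the hypotheses hold for every $y\ne0$. We obtain exact curved solutions on which all four displacement symmetries are broken, at the quadratic order in the curvature which was observed numerically in \cite{bd}.

\section{Conclusion and discussion}

The formula $\delta^2S=\frac18\br{\ell\hat h^2}$ turns questions about perturbative Regge calculus into questions about face rings. It shows that the gauge modes and the tent move constraints of \cite{dh} are generically complete, whatever the triangulation of the ball. On strictly convex Delaunay backgrounds it also confines the indefiniteness of the Euclidean action to one conformal mode per inner vertex.

At second order the same formula gives the consistency conditions in terms of deficit angles and circumcentres. The selected vertex positions depend in general on the gravitational field. Their independence from the boundary data in \cite{dh} is due to the five--valent vertex having a single curvature mode. Consequently, one cannot in general pick a single flat background about which the solutions for all boundary data can be expanded.

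Several questions are left open. We have not shown that $Q$ always has a critical point among the embedded backgrounds, or that its critical points are generically non--degenerate. Claim 5(i) shows that the symmetry is broken for generic boundary data of a star, but not for every curved solution. Finally, the positivity statements rely on Euclidean convexity, and we do not know their Lorentzian counterparts.

\begin{thebibliography}{99}\small
\bibitem{regge} T.~Regge, General relativity without coordinates, Nuovo Cim.\ 19 (1961) 558.
\bibitem{rw} M.~Ro\v cek and R.~M.~Williams, Quantum Regge calculus, Phys.\ Lett.\ B 104 (1981) 31.
\bibitem{bd} B.~Bahr and B.~Dittrich, (Broken) gauge symmetries and constraints in Regge calculus, arXiv:0905.1670.
\bibitem{dh} B.~Dittrich and P.~A.~H\"ohn, From covariant to canonical formulations of discrete gravity, arXiv:0912.1817.
\bibitem{dh2} B.~Dittrich and P.~A.~H\"ohn, Canonical simplicial gravity, arXiv:1108.1974; Constraint analysis for variational discrete systems, arXiv:1303.4294.
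\bibitem{hoehn} P.~A.~H\"ohn, Canonical linearized Regge calculus: counting lattice gravitons with Pachner moves, arXiv:1411.5672.
\bibitem{dittrich} B.~Dittrich, How to construct diffeomorphism symmetry on the lattice, arXiv:1201.3840.
\bibitem{wa} J.~Washburn and E.~Allahyarov, Birefringent gravitons in Lorentzian Regge calculus on the Kuhn lattice, arXiv:2612.04408.
\bibitem{ds} B.~Dittrich and S.~Steinhaus, Path integral measure and triangulation independence in discrete gravity, arXiv:1110.6866; B.~Dittrich, W.~Kami\'nski and S.~Steinhaus, Discretization independence implies non--locality in 4D discrete quantum gravity, arXiv:1404.5288.
\bibitem{is} I.~Izmestiev and J.-M.~Schlenker, Infinitesimal rigidity of polyhedra with vertices in convex position, Pacific J.\ Math.\ 248 (2010) 171.
\bibitem{pp} S.~A.~Papadakis and V.~Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.
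\bibitem{kx} K.~Karu and E.~Xiao, On the anisotropy theorem of Papadakis and Petrotou, Algebr.\ Comb.\ 6 (2023) 1313, arXiv:2204.07758.
\bibitem{moment} K.~Adiprasito, K.~Hou, R.~Oba, S.~A.~Papadakis and V.~Petrotou, $p$--anisotropy on the moment curve for homology manifolds and cycles, preprint (2025).
\bibitem{lee} C.~W.~Lee, P.L.--spheres, convex polytopes, and stress, Discrete Comput.\ Geom.\ 15 (1996) 389.
\bibitem{izm} I.~Izmestiev, Infinitesimal rigidity of convex surfaces through the second derivative of the Hilbert--Einstein functional I, arXiv:1105.5066.
\bibitem{brion} M.~Brion, The structure of the polytope algebra, Tohoku Math.\ J.\ 49 (1997) 1.
\bibitem{stanley} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser (1996), chapters II and III.
\bibitem{mcmullen} P.~McMullen, On simple polytopes, Invent.\ Math.\ 113 (1993) 419.
\bibitem{fs} W.~Fulton and B.~Sturmfels, Intersection theory on toric varieties, Topology 36 (1997) 335.
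\bibitem{glick} D.~Glickenstein, Discrete conformal variations and scalar curvature on piecewise flat two-- and three--dimensional manifolds, J.\ Diff.\ Geom.\ 87 (2011) 201.
\bibitem{gluck} H.~Gluck, Almost all simply connected closed surfaces are rigid, Lecture Notes in Math.\ 438 (1975) 225.
\bibitem{jessen} B.~Jessen, Orthogonal icosahedra, Nordisk Mat.\ Tidskr.\ 15 (1967) 90.
\bibitem{walkup} D.~W.~Walkup, The lower bound conjecture for 3-- and 4--manifolds, Acta Math.\ 125 (1970) 75.
\bibitem{cvt} Q.~Du, V.~Faber and M.~Gunzburger, Centroidal Voronoi tessellations: applications and algorithms, SIAM Rev.\ 41 (1999) 637.
\end{thebibliography}

\end{document}
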